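\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{facts}[thm]{Facts}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\DCR}{\mathsf{DC}_{\mathbb R}}
\newcommand{\CCR}{\mathsf{CC}_{\mathbb R}}
\newcommand{\RUnif}{\mathsf{R}\text{-}\mathsf{Unif}}
\newcommand{\fin}{\mathsf{Fin}}
\newcommand{\ED}{\mathcal{ED}}
\newcommand{\EDf}{\mathcal{ED}_{\mathrm{fin}}}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}

\title[The Ramsey property and mad families]{The Ramsey property and mad families:\\ Fubini products without choice,\\ and summable ideals}
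\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E05, 03E15, 03E25, 05D10}
\keywords{Mad families, Borel ideals, Ramsey property, Fubini product, summable ideal}

\begin{document}

\begin{abstract}
We prove in $\ZF$ that if all sets have the Ramsey property, then no iterated Fubini product of the ideals $\fin$, $\ED$ and $\EDf$ has an infinite maximal almost disjoint family. Neither uniformization nor countable choice is used. We then show that the theorem cannot be extended to all $F_\sigma$ ideals: every summable ideal, apart from the trivial variations of $\fin$, has an infinite maximal almost disjoint family which is compact.
\end{abstract}

\maketitle

\section{Introduction}

Schrittesser and T\"ornquist \cite{st} proved that Ramsey regularity, together with two weak choice principles, rules out infinite maximal almost disjoint (``mad'') families for the iterated Fr\'echet ideals. One would like to know how much choice such a theorem needs, and for which ideals it holds. We show that it needs no choice at all, and that it fails for the ideal of sets whose reciprocals have a finite sum.

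\subsection*{(A) Background}
Let $\I$ be an ideal on a countable set, and call the sets outside $\I$ \emph{positive}. A family of positive sets is \emph{$\I$-almost disjoint} if any two distinct members have their intersection in $\I$. It is \emph{$\I$-mad} if, in addition, every positive set has positive intersection with some member. The classical case is that of $\fin$, the ideal of finite subsets of $\N$.

Mathias \cite{mathias} showed that no infinite $\fin$-mad family is analytic, and asked whether infinite $\fin$-mad families can exist when all sets have the Ramsey property. They do not exist in Solovay's model \cite{toernquist}, nor under $\mathsf{AD}^+$ \cite{neeman-norwood}. In \cite{pnas} Mathias' question was answered assuming dependent choice for reals, $\DCR$, and a principle of uniformization on Ramsey positive sets, $\RUnif$.

Given ideals $\J$ on $X$ and $\I_x$ on $Y_x$ for $x\in X$, the \emph{Fubini product of $(\I_x)_{x\in X}$ over $\J$} consists of the sets $A\subseteq\bigcup_x\{x\}\times Y_x$ such that
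\[
\{x : \{y:(x,y)\in A\}\notin\I_x\}\in\J .
\]
Let $\mathfrak F$ be the class of ideals generated from $\fin$ by Fubini products over $\fin$. Definable mad families for iterated products of $\fin$ were first excluded by forcing methods in \cite{hst}. The theorem we start from is the following.

\begin{thm}[$\ZF+\DCR+\RUnif$; \cite{st}]\label{t.st}
Suppose every set is Ramsey. Then no $\I\in\mathfrak F$ has an infinite $\I$-mad family.
\end{thm}

Recently He, Luo and Zhang \cite{hlz} removed $\RUnif$. They work in $\ZF$ with countable choice for reals, $\CCR$, and treat the ideals $\fin^\alpha\in\mathfrak F$ for $\alpha<\omega_1$, as well as the eventually different ideals $\ED$ and $\EDf$. Their argument, like that of \cite{st}, starts from an infinite sequence of distinct members of the family. In $\ZF$ an infinite set of reals need not contain such a sequence, so their result in $\ZF$ alone concerns only Dedekind infinite families.

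\subsection*{(B) Fubini products without choice}
Let $\mathfrak G$ be the class of transfinitely iterated Fubini products in which each factor is $\fin$, $\ED$ or $\EDf$ (Definition~\ref{d.G}). It contains $\ED$, $\EDf$ and all of $\mathfrak F$.

\begin{thm}[$\ZF$]\label{t.main}
Suppose every set is Ramsey. Then no $\I\in\mathfrak G$ has an infinite $\I$-mad family.
\end{thm}

To our knowledge this is new even for $\I=\fin$. The proof uses a version of the \emph{tilde operator} of \cite{pnas,st} and applies the Ramsey property twice. The first application, which is the new step, extracts an infinite sequence from the family. The second is the argument of \cite{hlz}, adapted to $\mathfrak G$.

The proof localizes, again without choice.

\begin{thm}[$\ZF$]\label{t.local}
Let $n\geq 1$ and suppose every $\mathbf\Sigma^1_n$ set is Ramsey. Then no $\I\in\mathfrak G$ has an infinite $\mathbf\Sigma^1_n$ $\I$-mad family.
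\end{thm}

\subsection*{(C) Summable ideals}
Haga, Schrittesser and T\"ornquist \cite{hst} asked for which Borel ideals definable infinite mad families exist. They noted that some Borel ideals have a countably infinite mad family. It is natural to guess that this is the only obstruction. Since $F_\sigma$ ideals have no countably infinite mad families, Theorem~\ref{t.main} would then hold for all of them. We show that this is false.

For $w\colon\N\to[0,\infty)$ with $\sum_v w(v)=\infty$, the \emph{summable ideal} $\I_w$ consists of the sets $X$ with $\sum_{v\in X}w(v)<\infty$. It is $F_\sigma$. Call it \emph{trivial} if for some $B\subseteq\N$ it equals $\{X: X\cap B\text{ is finite}\}$. The standard example, $w(v)=1/(v+1)$, is not trivial.

\begin{thm}[$\ZF$]\label{t.summable}
Every nontrivial summable ideal $\I$ has an infinite $\I$-mad family which is a compact subset of $\mathcal P(\N)$.
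\end{thm}

Thus no regularity hypothesis can exclude infinite mad families for these ideals. The 2018 preprint version of \cite{hst} asserted that no $F_\sigma$ ideal has an infinite analytic mad family, whereas the published version announces this only for iterated products of $\fin$. Theorem~\ref{t.summable} refutes the stronger assertion. For summable ideals we obtain a complete answer.

\begin{cor}[$\ZF$]\label{c.dichotomy}
Suppose every set is Ramsey, and let $\I$ be a summable ideal. Then there is an infinite $\I$-mad family if and only if $\I$ is nontrivial.
\end{cor}

The members of our family are built from finite blocks, and each block has a \emph{type} which codes all the earlier blocks. This device comes from the special sequences of Maurey--Rosenthal \cite{mr} and Gowers--Maurey \cite{gm}. Our supply of types is an elementary counterpart of the asymptotic biorthogonal systems of Odell and Schlumprecht \cite{os}. Maximality rests on the alternative that a positive set either meets the family already or leaves room for coding, as in the Borel maximal eventually different family of Horowitz and Shelah \cite{hs}; closed families of that kind are due to Schrittesser \cite{schrittesser}. No result from these papers is needed below.

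We do not obtain a characterization for all Borel ideals; see \S\ref{ss.cor}.

\subsection*{Organization of the paper}
After fixing notation in \S\ref{s.prelim}, we prove Theorems~\ref{t.main} and~\ref{t.local} in \S\ref{s.fubini} and Theorem~\ref{t.summable} in \S\ref{s.summable}. The proofs in these two sections are independent of each other.

\section{Background material and notation}\label{s.prelim}

We work in $\ZF$. Whenever infinitely many finite objects are to be chosen, we take the least possible ones in a fixed enumeration. Ideals are proper and contain all finite sets. We identify $n$ with $\{0,\dots,n-1\}$. For nonempty $a,b\subseteq\N$ with $a$ finite, $a<b$ means $\max a<\min b$. We write $[x]^k$ and $[x]^\infty$ for the families of $k$-element and of infinite subsets of $x$. For descriptive set theory we refer to \cite{kechris}.

A set $P\subseteq[\N]^\infty$ is \emph{Ramsey} if $[x]^\infty$ is contained in $P$ or disjoint from $P$ for some infinite $x$. We call $P$ \emph{dense} if it meets every $[x]^\infty$. So a dense Ramsey set contains some $[x]^\infty$, and a dense set with dense complement is not Ramsey.

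The ideal $\ED$ on $\N\times\N$ consists of the sets $Y$ for which there is $r$ such that all but finitely many columns contain fewer than $r$ points of $Y$. The ideal $\EDf$ is its restriction to $\{(n,m):m\leq n\}$. We regard both as ideals on $\N$ by means of fixed bijections.

The three ideals $\fin$, $\ED$ and $\EDf$ can be described in the same terms. The \emph{cells} of $\ED$ and $\EDf$ are the columns, and an \emph{$r$-tuple} is a sequence of $r$ distinct points from one cell. The cells of $\fin$ are the singletons, and an $r$-tuple is a constant sequence of length $r$. If $\J$ is any of the three, then
\begin{equation}\label{e.tuples}
Y\notin\J\iff
\begin{array}{l}
\text{for every $r\geq1$, infinitely many cells}\\
\text{contain an $r$-tuple with all entries in $Y$.}
\end{array}
\end{equation}

\section{Fubini products}\label{s.fubini}

\subsection{The ideals}
Let $U\subseteq\N^{<\N}$ be a well-founded tree with more than one node, in which every node $p$ is either a leaf or has all $p^\frown n$ as successors. In the second case we call $p$ \emph{inner}. Suppose each inner node $p$ is labelled by an ideal $\J_p\in\{\fin,\ED,\EDf\}$, which we view as an ideal on the immediate successors of $p$. Let $S$ be the set of leaves. A node is \emph{above} $p$ if it extends $p$ or equals $p$.

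\begin{dfn}\label{d.G}
For $X\subseteq S$ we define by recursion when $X$ is \emph{large at} $p$. For a leaf $p$ this means $p\in X$. For an inner node $p$ it means that the set of immediate successors of $p$ at which $X$ is large is not in $\J_p$. Let
\[
\I_U=\{X\subseteq S: X\text{ is not large at the root }\emptyset\}.
\]
The class $\mathfrak G$ consists of the ideals $\I_U$ and their isomorphic copies.
\end{dfn}

By induction on rank, whether $X$ is large at $p$ depends only on the elements of $X$ above $p$; if it is large, then there is such an element; and $X\cup Y$ is large at $p$ if and only if $X$ or $Y$ is. Taking $\J_p=\fin$ throughout gives the ideals in $\mathfrak F$. No choice is hidden here, as the tree of an ideal in $\mathfrak F$ can be read off from its underlying set.

For the rest of this section fix $\I=\I_U$ and a sequence $(p_i)_{i\in\N}$ in which every inner node, and no leaf, occurs infinitely often.

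\subsection{The tilde operator}
Let $\vec X=(X_k)_{k\in\N}$ be a sequence of positive sets. We first attach tuples to the nodes of $U$, in a way that depends canonically on $\vec X$.

Go through the pairs $k<m$ in order type $\omega$. For each pair, use \eqref{e.tuples} to pick an $m$-tuple $(v_\emptyset(k,m,j))_{j<m}$ of immediate successors of the root such that $X_k$ is large at every entry, and such that its cell was not used for an earlier pair. Let
\[
Z=\{s\in S: \text{$s\in X_k$ and $s$ is above $v_\emptyset(k,m,j)$, for some $k,m,j$}\}.
\]
Above $v_\emptyset(k,m,j)$ the sets $Z$ and $X_k$ agree, so $Z$ is large at this node. Next, for every inner node $p\neq\emptyset$ at which $Z$ is large, pick in the same manner $m$-tuples $(v_p(k,m,j))_{j<m}$ of immediate successors of $p$ at which $Z$ is large, using different cells for different pairs $k<m$.

For a finite set $a=\{k<j_0<\dots<j_i<m\}$ with at least three elements, put
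\[
G_p(a)=\{v_p(k,m,j_0),\dots,v_p(k,m,j_i)\}.
\]
This is the set of entries of an $(i+1)$-tuple. Cut each $y\in[\N]^\infty$ into \emph{pieces} $y_0<y_1<\cdots$ with $|y_i|=i+3$.

\begin{dfn}
The \emph{$y$-active} nodes form the smallest set which contains the root, and which contains $G_{p_i}(y_i)$ whenever it contains $p_i$. We let $\widetilde y$ be the set of $y$-active leaves. If $\vec X$ is constant with value $X$, we write $\widetilde y^{\,X}$.
\end{dfn}

The definition makes sense because $Z$ is large at every active node other than the root. Initial segments of active nodes are active.

\subsection{Properties of the tilde operator}

\begin{facts}\label{f.tilde}
Let $y\in[\N]^\infty$.
\begin{enumerate}
\item\label{i.large} $\widetilde y$ is large at every $y$-active node. In particular it is positive.
\item\label{i.inside} Every $s\in\widetilde y$ lies above a node of $G_\emptyset(y_i)$ for exactly one $i$ with $p_i=\emptyset$, and then $s\in X_{\min y_i}$. In particular $\widetilde y^{\,X}\subseteq X$.
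\end{enumerate}
\end{facts}

\begin{proof}
The active immediate successors of an active inner node $p$ form the set $\bigcup\{G_p(y_i):p_i=p\}$. The terms of this union lie in distinct cells and come from arbitrarily long tuples, so the union is $\J_p$-positive by \eqref{e.tuples}. Now (1) follows by induction on rank, and (2) follows from $\widetilde y\subseteq Z$.
\end{proof}

Call a family of nonempty finite sets \emph{unbounded} if it has members with arbitrarily large minimum. Given a sequence of unbounded families, we can choose a member of each so that the chosen sets are increasing.

\begin{lem}[Pigeonhole Lemma]\label{l.pigeon}
Let $x\in[\N]^\infty$, and suppose $C=A\cap\widetilde x$ is positive. There are unbounded families $\B_i\subseteq[x]^{i+3}$ such that:
\begin{enumerate}
\item if $C$ is large at $p_i$ and $a\in\B_i$, then $C$ is large at every node of $G_{p_i}(a)$;
\item if $y_i\in\B_i$ for all $i$, then $\widetilde y\subseteq A$.
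\end{enumerate}
\end{lem}

\begin{proof}
A node at which $C$ is large lies below an element of $\widetilde x$, so it is $x$-active. Let $\B_i$ consist of all $a\in[x]^{i+3}$ for which the implication in (1) holds.

To see that $\B_i$ is unbounded, we may assume that $C$ is large at $p=p_i$. The set $Y$ of immediate successors of $p$ at which $C$ is large is $\J_p$-positive, and it is covered by the sets $G_p(x_l)$ with $p_l=p$. These lie in distinct cells. So by \eqref{e.tuples}, for infinitely many such $l\geq i$ the set $Y\cap G_p(x_l)$ contains the entries of an $(i+1)$-tuple. Keeping the least and greatest elements of $x_l$, and $i+1$ suitable elements between them, we obtain a member of $\B_i$ contained in $x_l$.

For (2), induction on length shows that $C$ is large at every $y$-active node. Hence $\widetilde y\subseteq C$.
\end{proof}

\begin{lem}[Splitting Lemma]\label{l.split}
Suppose $A\cap\widetilde x$ is positive and $A\cap X_k\in\I$ for all $k$. Then there is $y\in[x]^\infty$ such that $\widetilde y\cap A$ and $\widetilde y\setminus A$ are both positive.
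\end{lem}

\begin{proof}
Let $C$ and $\B_i$ be as in Lemma~\ref{l.pigeon}. Let $\B'_i$ be the family of those $a\in[x]^{i+3}$ such that $A\cap X_{\min a}$ is large at no node of $G_\emptyset(a)$.

We check that $\B'_i$ is unbounded. Fix $k\in x$. The set $Y$ of immediate successors of the root at which $A\cap X_k$ is large belongs to $\J_\emptyset$. By \eqref{e.tuples} there is $r$ such that, for all large enough $m$, fewer than $r$ indices $j<m$ satisfy $v_\emptyset(k,m,j)\in Y$. Take such an $m\in x$ with at least $r+i$ elements of $x$ strictly between $k$ and $m$. Then $k$, $m$ and $i+1$ suitable elements between them form a member of $\B'_i$.

Now choose $y$ with $y_i\in\B_i$ whenever $p_i\neq\emptyset$. At the indices with $p_i=\emptyset$, take $y_i$ alternately from $\B_i$ and from $\B'_i$. Consider such an index and a node $q\in G_\emptyset(y_i)$. By Facts~\ref{f.tilde}, $\widetilde y$ is large at $q$.

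If $y_i$ was taken from $\B_i$, then $C$ is large at $q$, and hence at every $y$-active node above $q$. So all elements of $\widetilde y$ above $q$ belong to $A$, and $\widetilde y\cap A$ is large at $q$.

If $y_i$ was taken from $\B'_i$, we use that all elements of $\widetilde y$ above $q$ belong to $X_{\min y_i}$. Thus $\widetilde y\cap A$ is not large at $q$, and so $\widetilde y\setminus A$ is.

Each case occurs for infinitely many $i$. By \eqref{e.tuples}, both sets are large at the root.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Suppose $\A$ is an infinite $\I$-mad family.

\begin{claim}\label{c.sequence}
There is an injective sequence $(A_k)_{k\in\N}$ in $\A$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c.sequence}]
Let $y\in[\N]^\infty$ and $n=\min y$. If $n>0$, cut $y\setminus\{n\}$ into consecutive sets $y_{i,e}$ of size $i+3$, where $i\in\N$ and $e<n$, arranged in the lexicographic order of $(i,e)$. Put $y^e=\bigcup_i y_{i,e}$, so that the pieces of $y^e$ are the sets $y_{i,e}$.

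Let $P$ be the set of $y$ for which there is a sequence $(A_e)_{e<\min y}$ in $\A$ such that, for all $e<\min y$,
\begin{equation}\label{e.witness}
\widetilde{y^e}^{\,W_e}\subseteq A_e,\qquad\text{where } W_e=S\setminus\bigcup_{d<e}A_d .
\end{equation}
Here $W_e$ is positive, since $\A$ has a member different from $A_0,\dots,A_{e-1}$. The left side of \eqref{e.witness} is a positive subset of $W_e$, and a positive set is contained in at most one member of $\A$. By induction on $e$, a witnessing sequence is therefore injective and is \emph{uniquely determined by $y$}.

The set $P$ is dense. Given $x$, let $n=\min x$ and $z=x\setminus\{n\}$. By recursion on $e<n$, use maximality to choose $A_e\in\A$ having positive intersection with $\widetilde z^{\,W_e}$. Only finitely many choices are involved. Let $\B^e_i\subseteq[z]^{i+3}$ be the unbounded families which Lemma~\ref{l.pigeon} gives for $A_e$ and the operator associated with $W_e$. Choose sets $y_{i,e}\in\B^e_i$, increasing in the lexicographic order of $(i,e)$. If $n>0$, their union together with $n$ is a subset of $x$ belonging to $P$. If $n=0$, then $x\in P$ already.

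Since $P$ is Ramsey, there is $x$ with $[x]^\infty\subseteq P$. For each $n\in x$, the set $x\setminus n$ has minimum $n$, so it determines a sequence of $n$ distinct members of $\A$. Concatenate these sequences and delete repetitions.
\end{proof}

Fix such a sequence $(A_k)$ and use the tilde operator associated with the positive sets $X_k=A_k\setminus\bigcup_{l<k}A_l$. Let
\[
Q=\{y\in[\N]^\infty : (\exists A\in\A)\ \widetilde y\subseteq A\}.
\]
Let $x\in[\N]^\infty$ be arbitrary, and choose $A\in\A$ such that $A\cap\widetilde x$ is positive. By Lemma~\ref{l.pigeon}, $Q$ meets $[x]^\infty$.

For each $k$, the set $A_k$ is disjoint from $X_l$ for all $l>k$. By Facts~\ref{f.tilde}(\ref{i.inside}), $A_k\cap\widetilde x$ lies above finitely many immediate successors of the root, so it belongs to $\I$. Hence $A\neq A_k$, and therefore $A\cap X_k\in\I$, for all $k$. Lemma~\ref{l.split} now gives $y\in[x]^\infty$ such that $\widetilde y\cap A$ and $\widetilde y\setminus A$ are positive. A member of $\A$ containing $\widetilde y$ would have to equal $A$, which is impossible. So $y\notin Q$.

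Thus $Q$ and its complement are both dense, and $Q$ is not Ramsey. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.local}]
The Ramsey property was used only for $P$ and $Q$. The set $L(X)$ of nodes at which $X$ is large is the unique subset of $U$ satisfying a condition arithmetical in $X$ and the labelled tree. Moreover $\widetilde y$ is arithmetical in $y$, the labelled tree, $(p_i)_i$, $(L(X_k))_k$ and $L(Z)$. So the relation $\widetilde y\subseteq A$ is $\mathbf\Sigma^1_1$ in $(\vec X,y,A)$. For each $y$, the definitions of $P$ and $Q$ quantify existentially over finitely many members of $\A$. Hence both sets are $\mathbf\Sigma^1_n$ if $\A$ is, and only finite choice is needed to see this.
\end{proof}

\section{Summable ideals}\label{s.summable}

\subsection{The ideal}
Fix a nontrivial summable ideal $\I=\I_w$. We begin by passing to a convenient positive set.

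For every $c>0$, the set $\{v:w(v)<c\}$ is positive, since otherwise $B=\{v:w(v)\geq c\}$ would show that $\I$ is trivial. So there are finite sets $F_0<F_1<\cdots$, each of total weight at least $1$, with $0<w<2^{-k}$ on $F_k$. The sets
\[
W_n=\Big\{v\in\bigcup_kF_k : 2^{-n-1}<w(v)\leq2^{-n}\Big\}
\]
are finite, and $\sum_n2^{-n}|W_n|=\infty$. If $W_n\neq\emptyset$, let $D_n$ be the initial segment of $W_n$ whose size is the largest power of $2$ not exceeding $\min(|W_n|,2^n)$. Otherwise let $D_n=\emptyset$. Put $D=\bigcup_nD_n$, and for $X\subseteq D$ define its \emph{mass} by
\[
\mu(X)=\sum_n2^{-n}|X\cap D_n|.
\]
Then $\mu(D_n)\leq1$, $\mu(D)=\infty$, and a set $X\subseteq D$ belongs to $\I$ if and only if $\mu(X)<\infty$. The masses of the points of $D$ tend to $0$.

It suffices to find an infinite compact family which is mad for the restriction of $\I$ to $D$, since we can then add $\N\setminus D$ to it if that set is positive.

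\subsection{Blocks and types}
A \emph{block} is a nonempty finite set $K\subseteq D$ with
\[
\mu(K\setminus\{\max K\})<1\leq\mu(K).
\]
Every finite set of mass at least $1$ has a unique initial segment which is a block.

For $j\in\N$ define
\[
m_j=8^j,\qquad \delta_j=2^{2-m_j},\qquad r_j=2^{3m_j+1},\qquad \gamma_j=3\sum_{i>j}\delta_i .
\]
Since $\gamma_j\leq6\delta_{j+1}=24\cdot2^{-8m_j}$, we have
\begin{equation}\label{e.constants}
r_j\gamma_j\leq\delta_j\qquad\text{and}\qquad r_j\delta_j/2=4^{m_j+1}.
\end{equation}
Let $E_j$ be the set of positive odd multiples of $m_j$. Call a finite set $F\subseteq D$ \emph{$j$-regular} if $\mu(F)\leq2$ and, for every $n$, either $F\cap D_n=\emptyset$ or $|F\cap D_n|=2^{-e}|D_n|$ for some $e\in E_j$. Let $\K_j$ be the family of all subsets of $j$-regular sets.

\begin{lem}\label{l.types}\leavevmode
\begin{enumerate}
\item\label{i.sep} If $j<i$, $K\in\K_j$ and $K'\in\K_i$, then $\mu(K\cap K')\leq\delta_j$.
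\item\label{i.rich} Every $Y\subseteq D$ with $\mu(Y)\geq4^{m_j+1}$ contains a block belonging to $\K_j$.
\item\label{i.thin} If $K\in\K_j$, then $|K\cap D_n|\leq2^{-m_j}|D_n|$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $K$ is $j$-regular and $K'$ is $i$-regular. The elements of $E_i$ are even multiples of $m_j$, so they are at distance at least $m_j$ from $E_j$. Hence for each $n$, the smaller of $\mu(K\cap D_n)$ and $\mu(K'\cap D_n)$ is at most $2^{-m_j}$ times the larger. Summing over $n$ gives $\mu(K\cap K')\leq2^{-m_j}(\mu(K)+\mu(K'))\leq\delta_j$.

(2) If $Y\cap D_n\neq\emptyset$, let $e\in E_j$ be least such that $b=2^{-e}|D_n|$ is at most $|Y\cap D_n|$. Then $|Y\cap D_n|\leq4^{m_j}b$. If $b\geq1$, then $b$ is an integer, and we let $Y_n$ consist of the first $b$ elements of $Y\cap D_n$. In all other cases let $Y_n=\emptyset$. Thus $|Y\cap D_n|\leq4^{m_j}(|Y_n|+1)$ for every $n$, and so
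\[
4^{m_j+1}\leq\mu(Y)\leq4^{m_j}\Big(\sum_n\mu(Y_n)+2\Big).
\]
It follows that $\sum_n\mu(Y_n)\geq2$. Each term is at most $1$, so some union $Y_0\cup\dots\cup Y_N$ has mass in $[1,2]$. This union is $j$-regular and contains a block.

(3) holds because $\min E_j=m_j$.
\end{proof}

A \emph{chain} is a finite set of the form $K_0\cup\dots\cup K_{l-1}$, where $l\geq0$ and $K_0<\dots<K_{l-1}$ are blocks. The blocks are determined by the chain. Likewise, every $A\subseteq D$ of infinite mass is in a unique way the union of an infinite increasing sequence of blocks. If $s$ is a chain or a set of infinite mass, $t\sqsubseteq s$ means that $t$ is the union of the first $l$ blocks of $s$, for some $l\geq0$.

Code a finite set $t$ by $\sigma(t)=\sum_{v\in t}2^v$. The \emph{type} of the block $K_l$ in $s$ is $\sigma(K_0\cup\dots\cup K_{l-1})$. Thus the first block has type $0$, types increase strictly along $s$, the type of a block determines all the earlier blocks, and every block after $K_l$ has type greater than $\max K_l$. We write $s^{>j}$ for the union of the blocks of $s$ of type greater than $j$.

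\subsection{The tree}

\begin{dfn}\label{d.tree}
We define a set $T$ of chains by recursion on the largest element. The empty chain and all single blocks belong to $T$. A chain $t\cup K$ with last block $K$, where $t\neq\emptyset$ and $j=\sigma(t)$, belongs to $T$ if and only if $t\in T$ and
\begin{enumerate}[(T1)]
\item $K\in\K_j$ and $\min K>j$;
\item $\mu(K\cap s^{>j})\leq2\delta_j$ for every $s\in T$ all of whose elements are less than $\max K$.
\end{enumerate}
Let
\[
\A=\{A\subseteq D:\mu(A)=\infty\text{ and $t\in T$ for all $t\sqsubseteq A$}\}.
\]
\end{dfn}

Condition (T2) refers only to chains which were considered earlier. The first part of the next lemma shows that later chains are controlled as well.

\begin{lem}[Overlap Lemma]\label{l.overlap}\leavevmode
\begin{enumerate}
\item If $K$ is a block of type $j>0$ in a member of $T$, then $\mu(K\cap s^{>j})\leq3\delta_j$ for all $s\in T$.
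\item\label{i.overlap} Let $s,u\in T$, and suppose $t\sqsubseteq u$, $t\not\sqsubseteq s$ and $\sigma(t)>j$. Then
\[
\mu\big((u\setminus t)\cap s^{>j}\big)\leq\gamma_j .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $s_0\sqsubseteq s$ be the longest chain all of whose elements are less than $\max K$. By (T2), $\mu(K\cap s_0^{>j})\leq2\delta_j$. Of the remaining blocks of $s$, only the first can meet $K$. If its type is greater than $j$, it contributes at most $\delta_j$, by (T1) and Lemma~\ref{l.types}(\ref{i.sep}).

(2) The blocks of $u$ lying in $u\setminus t$ have types $\sigma(t')$ with $t\sqsubseteq t'$. These types are greater than $j$, and none of them occurs in $s$, since $t\not\sqsubseteq s$. So the blocks making up $u\setminus t$ and $s^{>j}$ have pairwise distinct types, all greater than $j$. Each point of the intersection lies in one block from each side; charge it to the one of smaller type. By (1), the points charged to a block of type $i$ have total mass at most $3\delta_i$. Now sum over $i>j$.
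\end{proof}

\begin{cor}\label{c.ad}
$\A$ is $\I$-almost disjoint.
\end{cor}

\begin{proof}
Let $A,B\in\A$ be distinct. Choose $t\sqsubseteq A$ with $t\not\sqsubseteq B$, and let $K$ be the first block of $B$. Apply Lemma~\ref{l.overlap}(\ref{i.overlap}) with $j=0$ to longer and longer chains $u\sqsubseteq A$ and $s\sqsubseteq B$. This gives $\mu(A\cap B)\leq\mu(t)+\mu(K)+\gamma_0<\infty$.
\end{proof}

\subsection{The extension lemma}
The next lemma is the heart of the construction. Either $X$ has little in common with the blocks of large type, and then (T2) is easy to satisfy inside $X$. Or $X$ meets many unrelated chains substantially, and then we make a new block from a small part of each.

\begin{lem}[Extension Lemma]\label{l.extend}
Suppose $X\subseteq D$ has infinite mass and $\mu(X\cap A)<\infty$ for all $A\in\A$. Then there is $j_0\geq1$ such that for every $t\in T$ with $\sigma(t)\geq j_0$ there is a block $K\subseteq X$ with $t<K$ and $t\cup K\in T$.
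\end{lem}

\begin{proof}
It suffices to find, for every large enough $j$, a block $K\subseteq X$ such that
\begin{equation}\label{e.goal}
K\in\K_j,\qquad\min K>j,\qquad\mu(K\cap s^{>j})\leq2\delta_j\ \text{ for all $s\in T$}.
\end{equation}
The quantities
\[
N(n)=\sup_{s\in T}\mu(X\cap s^{>n})
\]
are nonincreasing in $n$. Let $\varepsilon\in[0,\infty]$ be their limit.

\medskip\noindent\emph{First case: $\varepsilon=0$.}
Given $j$, take $n\geq j$ with $N(n)\leq\delta_j$. By Lemma~\ref{l.types}(\ref{i.rich}) there is a block $K\subseteq X$ in $\K_j$ with $\min K>n$. Let $s\in T$, and suppose $K$ meets $s^{>j}$. Let $K'$ be the first block of $s$ of type greater than $j$ which meets $K$. Then $\mu(K\cap K')\leq\delta_j$ by Lemma~\ref{l.types}(\ref{i.sep}). All later blocks of $s$ have type greater than $\max K'\geq\min K>n$, so together they contribute at most $N(n)\leq\delta_j$. Hence \eqref{e.goal} holds.

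\medskip\noindent\emph{Second case: $\varepsilon>0$.}
Fix a real number $\eta$ with $0<2\eta<\varepsilon$. For each $n$ choose $s_n\in T$ with $\mu(X\cap s_n^{>n})>2\eta$. Let $t_n\sqsubseteq s_n$ be the shortest chain with $\sigma(t_n)>n$. Then $s_n^{>n}=s_n\setminus t_n$, and by (T1) all elements of this set are greater than $n$. Also $\max t_n\to\infty$.

Take an infinite $M\subseteq\N$ along which $s_n$ converges in $\mathcal P(D)$, say to $B$. If $\mu(B)=\infty$, then every $t\sqsubseteq B$ satisfies $t\sqsubseteq s_n$ for all large $n\in M$, and so $B\in\A$. Thus $\mu(X\cap B)<\infty$, whether or not $B$ has infinite mass. It follows that the set
\[
P_n=(X\cap s_n^{>n})\setminus B
\]
has mass greater than $\eta$ for all large $n\in M$. After thinning out $M$, we may assume that this holds for all $n\in M$, and that for all $m<n$ in $M$,
\begin{equation}\label{e.thin}
\max s_m<\min(n,\max t_n),\qquad s_n\cap[0,\max s_m]=B\cap[0,\max s_m].
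\end{equation}
In particular the sets $P_n$, $n\in M$, are pairwise disjoint.

\begin{claim}\label{c.one}
Let $s\in T$ and $j\in\N$. Then $\mu(P_n\cap s^{>j})\leq\gamma_j$ for all $n\in M$ with $n\geq j$, with at most one exception.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c.one}]
If $t_n\not\sqsubseteq s$, the bound follows from Lemma~\ref{l.overlap}(\ref{i.overlap}), because $P_n\subseteq s_n\setminus t_n$ and $\sigma(t_n)>n\geq j$. Only finitely many $n\in M$ satisfy $t_n\sqsubseteq s$. If there are any, let $n$ be the largest, and let $m<n$ be in $M$. By \eqref{e.thin}, the sets $s$, $t_n$, $s_n$ and $B$ all agree on $[0,\max s_m]$. Since $P_m\subseteq s_m\setminus B$, we get $P_m\cap s=\emptyset$. So $n$ is the only possible exception.
\end{proof}

Now let $j$ be so large that $\delta_j\leq\eta$. Choose a set $R$ of $r_j$ numbers $n\in M$, each at least $j$ and so large that all points of $P_n$ have mass at most $\delta_j/2$. For $n\in R$ choose $Q_n\subseteq P_n$ with
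\[
\delta_j/2\leq\mu(Q_n)\leq\delta_j .
\]
By \eqref{e.constants}, $\bigcup_{n\in R}Q_n$ has mass at least $4^{m_j+1}$. By Lemma~\ref{l.types}(\ref{i.rich}) it contains a block $K\in\K_j$. Clearly $K\subseteq X$ and $\min K>j$. For every $s\in T$, Claim~\ref{c.one} and \eqref{e.constants} give
\[
\mu(K\cap s^{>j})\leq\sum_{n\in R}\mu(Q_n\cap s^{>j})\leq\delta_j+r_j\gamma_j\leq2\delta_j .
\]
So \eqref{e.goal} holds in this case too.
\end{proof}

\subsection{Proof of Theorem~\ref{t.summable}}

\begin{lem}\label{l.mad}
$\A$ is an uncountable mad family for the restriction of $\I$ to $D$.
\end{lem}

\begin{proof}
By Corollary~\ref{c.ad}, $\A$ is almost disjoint. Suppose $X\subseteq D$ has infinite mass and $\mu(X\cap A)<\infty$ for all $A\in\A$. Let $j_0$ be given by Lemma~\ref{l.extend}, and take a block $t\subseteq X$ with $\sigma(t)\geq j_0$. Then $t\in T$. Applying the lemma repeatedly, we extend $t$ to some $A\in\A$ with $A\subseteq X$. This is a contradiction, so $\A$ is maximal.

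Next let $A\in\A$ and $J\in\N$. For all large $n$, the set $D_n$ meets only blocks of $A$ of type greater than $J$. These have distinct types, so Lemma~\ref{l.types}(\ref{i.thin}) gives
\[
|A\cap D_n|\leq|D_n|\sum_{j>J}2^{-m_j}.
\]
As $J$ was arbitrary, any finitely many members of $\A$ together cover at most half of $D_n$ for all large $n$. Their union therefore has positive complement in $D$. By maximality, $\A$ is infinite.

Finally, no summable ideal has a countably infinite mad family \cite{fs}. Indeed, if $(A_k)_k$ enumerated $\A$ without repetition, we could choose blocks $K_0<K_1<\cdots$ with $K_k\subseteq A_k\setminus\bigcup_{l<k}A_l$. Their union would be positive and would meet each $A_k$ in a finite set.
\end{proof}

The family $\A$ is closed relative to the $G_\delta$ set $\{A\subseteq D:\mu(A)=\infty\}$. So it is already a $G_\delta$ mad family. It remains to make it compact.

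\begin{proof}[Proof of Theorem~\ref{t.summable}]
The space $\A$ is homeomorphic to the space of infinite branches of the countable tree $(T,\sqsubseteq)$, and it is uncountable. By the Cantor--Bendixson theorem it contains a copy of the Cantor space. (This needs no choice: repeatedly delete the nodes which lie on at most one remaining branch, and note that each deleted branch is named by a node.)

Let $\overline\A$ be the closure of $\A$ in $\mathcal P(D)$. Every element of $\overline\A\setminus\A$ has finite mass. Fix a continuous injection $h\colon\overline\A\to\A$, and let $\mathcal C$ be its range, which is compact. For $X\in\overline\A\setminus\mathcal C$, let $n(X)$ be the least $n$ such that $X\cap n\neq Y\cap n$ for all $Y\in\mathcal C$. Define
\[
g(X)=\begin{cases}X\setminus n(X)&\text{if }X\in\overline\A\setminus\mathcal C,\\ \emptyset&\text{if }X\in\mathcal C.\end{cases}
\]
The function $n(\cdot)$ is locally constant off $\mathcal C$. If $X$ agrees with a member of $\mathcal C$ below $n$, then $g(X)\cap n=\emptyset$. Hence $g$ is continuous, and
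\[
\A^*=\{g(X)\cup h(X):X\in\overline\A\}
\]
is compact.

If $X\in\A\setminus\mathcal C$, then $g(X)$ is a cofinite subset of $X$; otherwise $g(X)\in\I$. So modulo $\I$, the set $g(X)\cup h(X)$ is a union of one or two members of $\A$, and each member of $\A$ is used for exactly one $X$. By Lemma~\ref{l.mad}, $\A^*$ is an infinite mad family for the restriction of $\I$ to $D$. Adding $\N\setminus D$ if necessary completes the proof.
\end{proof}

\subsection{Corollaries}\label{ss.cor}

\begin{proof}[Proof of Corollary~\ref{c.dichotomy}]
If $\I$ is nontrivial, apply Theorem~\ref{t.summable}. If $\I=\{X:X\cap B\text{ is finite}\}$ and $\A$ is an infinite $\I$-mad family, then $\{A\cap B:A\in\A\}$ is an infinite mad family for the ideal of finite subsets of $B$. This contradicts Theorem~\ref{t.main}.
\end{proof}

Theorem~\ref{t.main} also fails as soon as the outermost factor of a product is replaced by a nontrivial summable ideal.

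\begin{cor}[$\ZF$]
Let $\J$ be a nontrivial summable ideal, and let $\I_n$ be an ideal on $Y_n\subseteq\N$ for each $n$. Then the Fubini product of $(\I_n)_n$ over $\J$ has an infinite compact mad family.
\end{cor}

\begin{proof}
Let $\A$ be an infinite compact $\J$-mad family, and put $A'=\bigcup_{n\in A}\{n\}\times Y_n$ for $A\in\A$. The map $A\mapsto A'$ is continuous and injective. A set $X$ has positive intersection with $A'$ if and only if
\[
A\cap\{n:\{y:(n,y)\in X\}\notin\I_n\}\notin\J .
\]
Hence $\{A':A\in\A\}$ is mad.
\end{proof}

\begin{rem}
The problem from \cite{hst} of characterizing the Borel ideals with a definable infinite mad family remains open. We do not know whether Theorem~\ref{t.summable} extends to every tall $F_\sigma$ $P$-ideal. Nor do we know whether the Fubini product of nontrivial summable ideals \emph{over} $\fin$ has an infinite Borel mad family.
\end{rem}

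\end{document}
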